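\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pl}{\partial}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title[Spacetime Alexandrov theorems without null embeddedness]
{Spacetime Alexandrov theorems without null embeddedness:
Schwarzschild, Kerr, and an embedded counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wang and Zhang proved that a closed codimension-two submanifold of the
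Schwarzschild spacetime with constant normalized null curvature lies in a null
hypersurface of symmetry, provided its incoming light rays reach a static slice
in a smooth embedded hypersurface. We show that achronality suffices, in all
dimensions and in a large class of static spacetimes. We show that embeddedness
alone does not suffice, even for spheres. In the Kerr spacetime with
$0<a^2\le m^2/2$ we show that no closed achronal surface outside the ergoregion
has constant normalized null curvature. The main tool is a spacetime
Heintze--Karcher inequality that allows the light rays to cross and to focus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed connected spacelike submanifold of codimension
two in a spacetime of dimension $n+1\ge4$. Its mean curvature vector is $\vec H$,
and $D$ is the ambient connection. We say that $\Sigma$ has \emph{constant
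normalized null curvature} (CNNC) with respect to a nowhere vanishing null normal
field $k$ if
\[
(Dk)^\perp=0\qquad\text{and}\qquad \la\vec H,k\ra\ \text{is constant}.
\]
For a hypersurface of a static slice this means constant mean curvature. In the
Schwarzschild spacetime, the \emph{null hypersurfaces of symmetry} are the level
sets of $t\pm r_*$, where $r_*$ is the tortoise coordinate.

\subsection*{Previous results}
Brendle \cite{B} proved that closed embedded hypersurfaces of constant mean
curvature in a static Schwarzschild slice are spheres of symmetry. Wang, Wang and
Zhang \cite[Theorem B]{WWZ} proved the spacetime version. Suppose $\Sigma$ has
CNNC with respect to its future incoming null normal, with a positive constant,
and is \emph{future incoming null embedded}. Then $\Sigma$ lies in a null
hypersurface of symmetry. Null embeddedness means that the incoming light rays
carry $\Sigma$, through a smooth family of immersions, to an embedded hypersurface
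of a static slice. It thus excludes focal points on the way and crossings on
arrival. In more general static spacetimes they conclude that $\Sigma$ lies in a
shear-free null hypersurface.

Hijazi, Montiel and Raulot \cite{HMR} removed null embeddedness for untrapped
submanifolds of Minkowski spacetime, by a spinorial argument on a spacelike
hypersurface spanning $\Sigma$. Kwong and Wang \cite{KW} weakened CNNC to an
integral inequality, but kept null embeddedness. Chen and Wang \cite{CW} proved
further rigidity results for surfaces already lying in a null hypersurface of
symmetry. To my knowledge, null embeddedness has not been removed in any black
hole spacetime, and no result of this type is known for a rotating black hole.

\subsection*{New results}
A set is \emph{achronal} if no timelike curve joins two of its points.

\begin{theorem}\label{t:schw}
Let $\Sigma$ be embedded and achronal in the exterior Schwarzschild spacetime of
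dimension $n+1\ge4$ and mass $m>0$. Then $\Sigma$ has CNNC if and only if it lies
in a null hypersurface of symmetry.
\end{theorem}

Nothing is assumed about the null hypersurfaces generated by $\Sigma$, about the
sign of the constant, or about which null normal is used. Theorem \ref{t:static}
below is a more general statement, which also contains \cite[Theorem B]{WWZ}.
Achronality cannot be dropped, in any dimension.

\begin{theorem}\label{t:example}
For every $n\ge3$ and $m>0$, the exterior Schwarzschild spacetime of dimension
$n+1$ contains a smooth embedded spacelike $(n-1)$-sphere that has CNNC and lies
in no shear-free null hypersurface.
\end{theorem}

Our method does not need a static slice, and it applies to rotating black holes.

\begin{theorem}\label{t:kerr}
Consider a Kerr--Newman black hole with rotation parameter $a\ne0$, horizon radius
$r_0$ and surface gravity $\kappa\geq 0$. Let $\Sigma$ be embedded and achronal,
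and contained in the exterior region where $\pl_t$ is timelike. If $\Sigma$
encloses the black hole, assume
\begin{equation}\label{e:spin}
\kappa r_0^3\ge 2a^2 .
\end{equation}
Then $\Sigma$ does not have CNNC. In the Kerr spacetime, \eqref{e:spin} holds
whenever $a^2\le m^2/2$.
\end{theorem}

I do not know whether \eqref{e:spin} can be removed.

Theorems \ref{t:schw} and \ref{t:kerr} follow from a new Heintze--Karcher
inequality, Theorem \ref{t:HK}. The Minkowski formula and the functional in this
inequality are those of \cite{WWZ}. Instead of flowing $\Sigma$ smoothly, we stop
each light ray separately and use a covering argument. This is a causal analogue
of the argument of Heintze--Karcher and Montiel--Ros \cite{MR}. As in \cite{B},
the horizon contributes an extra term. We estimate it directly on the event
horizon, using the semiconcavity of the first arrival time of light.

\section{Setting and general statements}

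\subsection{The spacetimes}
We work on an oriented spacetime $V=\R\times M$. Let $\pi:V\to M$ be the projection
and $T$ the Killing field that translates the first factor. We write $p+bT$ for
the translate of a point $p$ by $b$. There are two families.

\smallskip\noindent
\textbf{(S) Static spacetimes.} Let $(N,g_N)$ be closed, connected and oriented,
of dimension $n-1$, and let
\[
g=-F(r)\,dt^2+F(r)^{-1}dr^2+r^2g_N,\qquad T=\pl_t .
\]
We assume the null convergence condition: $\Ric(k,k)\ge0$ for null $k$. Put
$dr_*=dr/F$ and $v=t+r_*$, so that $g=-F\,dv^2+2\,dv\,dr+r^2g_N$. We allow two
cases, with $r_1\le\infty$.
\begin{itemize}
\item[(S0)] $N$ is the unit sphere, $M$ is the ball $\{r<r_1\}$, $F>0$, and $g$ is
smooth at $r=0$. The coordinate on $\R$ is $t$.
\item[(S1)] $M=[r_0,r_1)\times N$ with $r_0>0$, $F$ is smooth on $[r_0,r_1)$,
$F(r_0)=0$, and $F>0$ for $r>r_0$. The coordinate on $\R$ is $v$. Put $K=T$ and
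$\kappa=F'(r_0)/2\ge0$.
\end{itemize}

\noindent
\textbf{(K) Kerr--Newman spacetimes.} Here $n=3$, $m>0$, $a\neq0$ and
$a^2+q^2\le m^2$. Put
\[
\Delta=r^2-2mr+a^2+q^2,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad
\varpi=dv-a\sin^2\theta\,d\phi .
\]
Let $r_0\ge m$ be the larger root of $\Delta$, let $M=[r_0,\infty)\times S^2$ and
$T=\pl_v$, and let
\[
g=-\frac{\Delta}{\rho^2}\varpi^2+2\,\varpi\,dr+\rho^2d\theta^2
+\frac{\sin^2\theta}{\rho^2}\bigl(a\,dv-(r^2+a^2)d\phi\bigr)^2 .
\]
This metric solves the Einstein--Maxwell equations, so it satisfies the null
convergence condition. Put
\[
R^2=r_0^2+a^2,\qquad \Omega=a/R^2,\qquad K=T+\Omega\,\pl_\phi,\qquad
\kappa=\Delta'(r_0)/(2R^2).
\]

In both families, the vector field $\pl_r$ on $V$ is taken at fixed $v$, and
$-\pl_r$ is future null. We use three facts.

\smallskip\noindent\emph{The conformal Killing--Yano form.} Let $Q=r\,dr\wedge dv$
in case (S), and let
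\[
Q=r\,dr\wedge\varpi+a\cos\theta\sin\theta\,d\theta\wedge
\bigl(a\,dv-(r^2+a^2)d\phi\bigr)
\]
in case (K). Then, for all vectors $X,Y,Z$,
\begin{equation}\label{e:CKY}
(D_XQ)(Y,Z)=\la T,Y\ra\la X,Z\ra-\la T,Z\ra\la X,Y\ra .
\end{equation}
In case (S) this follows at once from the formulas for the connection of a warped
product. In case (K) it is the equation of the principal tensor $-Q$; see
\cite[Section 3]{FKK}.

\smallskip\noindent\emph{A time function.} Over any compact subset of $M$ there is
a function $\tau$ with timelike gradient and $T\tau=1$. Take $\tau=t$ in (S0) and
$\tau=v-\epsilon r$ with small $\epsilon>0$ in (S1). In (K) take $\tau=v-r$, for
which $\rho^2|d\tau|^2=-\rho^2-2mr+q^2<0$.

\smallskip\noindent\emph{The horizon.} In (S1) and (K), the horizon $\{r=r_0\}$ is
a null hypersurface generated by the Killing field $K$. On it, $K$ is a positive
multiple of the gradient of $r$, and
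\begin{equation}\label{e:QK}
Q(K,\cdot)=-r_0\la K,\cdot\ra .
\end{equation}
Near the horizon, future causal vectors $w$ with $d\tau(w)=1$ therefore satisfy
$dr(w)\le C(r-r_0)$. So a future causal curve in $V$ that meets the horizon stays
in it, and runs along a generator.

\subsection{The hypothesis}
Let $\Sigma$ be immersed in the region where $T$ is timelike. Then $\pi|_\Sigma$
is an immersion.

\begin{definition}
Let $W$ be a compact connected $n$-manifold with $\pl W=\Sigma\sqcup\Gamma$, where
$\Gamma$ may be empty. Let $\iota:W\to M$ be an immersion that extends
$\pi|_\Sigma$ and has $\iota^{-1}(\pl M)=\Gamma$. Pull back $g$ to
$\hat V=\R\times W$, and regard $\Sigma$ as a graph in the boundary component
$\R\times\Sigma$. We call $W$ a \emph{causal filling} of $\Sigma$ if
\begin{equation}\label{e:C}
\text{no future causal curve in $\hat V$ runs from $\Sigma$ to $\Sigma-bT$, for
any $b>0$.}
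\end{equation}
\end{definition}

The normal part of $T$ is timelike, so both future null normal directions of
$\Sigma$ are transverse to $\R\times\Sigma$. Exactly one of them points into
$\hat V$. We call it \emph{incoming}.

\begin{example}\label{ex}
(a) \emph{An embedded achronal $\Sigma$ has a causal filling.} Achronality makes
$\pi|_\Sigma$ injective. Every loop in $M$ can be deformed off $\pi(\Sigma)$, so
$\pi(\Sigma)$ separates $M$ into two components. Let $W$ be the closure of the
relatively compact one. A curve violating \eqref{e:C} avoids the horizon. Followed
by a segment of a $T$-orbit, it can be deformed to a timelike curve from $\Sigma$
to $\Sigma$, which is impossible. We say that $\Sigma$ \emph{encloses the black
hole} if $\Gamma\neq\emptyset$.

(b) \emph{If $\Sigma$ bounds a compact connected immersed spacelike hypersurface
$W$ along which $T$ is timelike, then $W$ is a causal filling.} The translates of
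$W$ are the level sets of a time function on $\hat V$, which gives \eqref{e:C}.
\end{example}

For a future null normal field $k$, the \emph{rays} of $\Sigma$ are the geodesics
$\gamma_x(s)=\exp_x(sk)$, $x\in\Sigma$.

\begin{definition}
The pair $(\Sigma,k)$ is \emph{admissible} if there is a smooth function $s_0\ge0$
on $\Sigma$ with the following properties. Each $\gamma_x$ is defined and free of
focal points on $[0,s_0(x)]$. The immersed submanifold
$\Sigma'=\{\gamma_x(s_0(x))\}$ has a causal filling, for which the rays are
incoming.
\end{definition}

The main case is $s_0=0$. We allow $s_0\neq0$ in order to include the null
embedded submanifolds of \cite{WWZ}. For these, $\Sigma'$ is embedded in a static
slice and hence achronal.

\subsection{Statements}
Let $k$ be a future null normal, and let $l$ be the null normal with
$\la k,l\ra=-2$. Let $\sigma$ be the induced metric and $d\mu$ its measure. Put
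\[
B(X,Y)=-\la D_Xk,Y\ra,\quad H=\frac{\tr B}{n-1}=\frac{\la\vec H,k\ra}{n-1},\quad
E=-\la T,k\ra,\quad u=\tfrac12Q(l,k).
\]
The trace-free part $\mathring B$ of $B$ is the shear. In case (S), call $F$
\emph{nowhere quadratic} if it is not of the form $c_0+c_1r^2$ on any interval.
This holds for the Schwarzschild and Reissner--Nordstr\"om black holes, with any
cosmological constant.

\begin{theorem}\label{t:HK}
Let $V$ be of type \textup{(S)} or \textup{(K)}, and let $(\Sigma,k)$ be
admissible with $H>0$. In case \textup{(K)} with $\Gamma\ne\emptyset$, assume
\eqref{e:spin}. Then
\begin{equation}\label{e:HK}
\int_\Sigma\frac EH\,d\mu\ \ge\ \int_\Sigma u\,d\mu .
\end{equation}
In case \textup{(K)} the inequality is strict. In case \textup{(S)}, equality
implies:
\begin{enumerate}
\item[(i)] near $\Sigma$, the rays form a shear-free null hypersurface;
\item[(ii)] if $F$ is nowhere quadratic, then $k$ is tangent to the
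$(t,r)$-planes, and $t+r_*$ or $t-r_*$ is constant on $\Sigma$.
\end{enumerate}
\end{theorem}

For null embedded submanifolds in case (S), inequality \eqref{e:HK} is
\cite[Theorem 3.12]{WWZ}.

\begin{theorem}\label{t:static}
Let $V$ be of type \textup{(S)}, and let $\Sigma$ have CNNC with respect to $k$.
Suppose that $\Sigma$ has a causal filling, or that $(\Sigma,k)$ is admissible.
Then $\la\vec H,k\ra\ne0$, and $\Sigma$ lies in a shear-free null hypersurface
tangent to $k$. Conclusion \textup{(ii)} above also holds.
\end{theorem}

The next result replaces null embeddedness in Corollary C and Theorem E of
\cite{WWZ} by the existence of a causal filling. It also dispenses with the cone
condition of Theorem E.

\begin{corollary}\label{c:more}
Let $V$ be of type \textup{(S)}, and let $\Sigma$ have a causal filling.
\begin{enumerate}
\item[(a)] If $F$ is nowhere quadratic and $\vec H$ is parallel, then $t$ and $r$
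are constant on $\Sigma$.
\item[(b)] Suppose that $V$ has constant curvature, that $(Dk)^\perp=0$, and that
the $j$-th elementary symmetric function of $B$ is constant for some
$1\le j\le n-1$. Then $\Sigma$ lies in a shear-free null hypersurface.
\end{enumerate}
\end{corollary}

\section{Basic identities}

\subsection*{The Minkowski formula}
This computation is from \cite{WWZ}. Suppose $(Dk)^\perp=0$, and put
$\xi(Y)=Q(Y,k)$ for $Y$ tangent to $\Sigma$. The vector-valued second fundamental
form equals $-\frac12B\,l$ modulo $k$. So \eqref{e:CKY} gives
\begin{equation}\label{e:dxi}
(\nabla_X\xi)(Y)=E\,\sigma(X,Y)-u\,B(X,Y)-Q(Y,BX).
\end{equation}
The last term is trace-free, since $B$ is symmetric and $Q$ is skew. Hence
\begin{equation}\label{e:Mink}
\int_\Sigma E\,d\mu=\int_\Sigma uH\,d\mu .
\end{equation}

\subsection*{Transport along the rays}
Now let $k$ be any future null normal. Put $\Psi(x,s)=\gamma_x(s)$ and extend $k$
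by $k=\dot\gamma_x$. Since $T$ is Killing, $E$ is constant along each ray. Let
$J(x,s)$ be the Jacobian of $d\Psi:T_x\Sigma\to k^\perp/k$. Thus $J(x,0)=1$, and
the zeros of $J$ are the focal points. Before the first focal point, $B$ is a
symmetric endomorphism of $k^\perp/k$, and the standard equations read
\begin{equation}\label{e:Ric}
\pl_sJ=-(n-1)HJ,\qquad D_sB=B^2+\mathcal R .
\end{equation}
Here $\mathcal R$ is the Jacobi curvature operator of $k$ on $k^\perp/k$, and
$\tr\mathcal R=\Ric(k,k)$. In particular $\pl_sH\ge H^2$, so $H>0$ is preserved.
When $H>0$,
\begin{equation}\label{e:JH}
-\pl_s\frac JH=(n+\Theta)J,\qquad\text{where}\quad
\Theta=\frac{|\mathring B|^2+\Ric(k,k)}{(n-1)H^2}\ge0 .
\end{equation}

\subsection*{Volume}
Let $\vol$ be the volume form of $V$. Then $\vol(T,\cdot)=\pi^*\omega$ for a volume
form $\omega$ on $M$. Orient a spacelike submanifold with null frame $k,l$ by
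$d\mu=\frac12\vol(k,l,\cdot)$. Since $T=\frac E2l$ modulo $k^\perp$,
\begin{equation}\label{e:jac}
(\pi\circ\Psi)^*\omega=-EJ\,ds\wedge d\mu .
\end{equation}
For a causal filling, put $|W|=\int_W\iota^*\omega$. Let $|\Gamma|$ be the area of
the horizon section $\{0\}\times\Gamma$. Terms involving $\Gamma$ are omitted if
$\Gamma=\emptyset$.

\begin{lemma}\label{l:vol}
If $(\Sigma,k)$ is admissible, then $E>0$ and
\[
\int_{\Sigma'}u\,d\mu=n|W|+r_0|\Gamma|,\qquad
\int_\Sigma u\,d\mu=\int_{\Sigma'}u\,d\mu+n\int_\Sigma\int_0^{s_0}EJ\,ds\,d\mu .
\]
In particular $\int_\Sigma u\,d\mu>0$.
\end{lemma}

\begin{proof}
We have $E>0$ because $T$ is future timelike on $\Sigma'$. Consider the
$(n-1)$-form $\mathcal Y=\frac12Q^{\alpha\beta}\vol(\pl_\alpha,\pl_\beta,\cdot)$.
The purely normal part of the bivector $Q^\sharp$ is $\frac u2\,k\wedge l$, so
$\mathcal Y$ restricts to $u\,d\mu$. By \eqref{e:CKY},
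$D_X\mathcal Y=\vol(T,X,\cdot)$, and hence $d\mathcal Y=n\,\pi^*\omega$. The second
identity follows from Stokes' theorem and \eqref{e:jac}.

For the first, apply Stokes' theorem to any smooth graph over $W$ with boundary
$\Sigma'\sqcup(\{0\}\times\Gamma)$. On $\{0\}\times\Gamma$ take $l=K$. Then $u=r_0$
by \eqref{e:QK}, and $E=2$ because $T-K$ is tangent to this section. By
\eqref{e:jac}, both boundary pieces are oriented by $\omega(-\pi_*k,\cdot)$. The
vector $-\pi_*k$ points out of $W$ along $\Sigma'$ and into $W$ along $\Gamma$.
So $n|W|=\int_{\Sigma'}u\,d\mu-r_0|\Gamma|$.
\end{proof}

\section{Earliest arrival}\label{s:early}

In Sections \ref{s:early} and \ref{s:hor}, $\Sigma$ has a causal filling, $k$ is
incoming, and $H>0$. We work in $\hat V$, which we extend slightly across its
boundary when convenient. Let $c(x)>0$ be the supremum of those $s$ for which
$\gamma_x((0,s])$ lies in the interior of $\hat V$ and contains no focal point.
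The set
\[
\mathcal D=\{(x,s):0<s<c(x)\}
\]
is open, because $k$ is transverse to $\R\times\Sigma$.

Let $\cJ\supset\Sigma$ be the set of points reached from $\Sigma$ by future causal
Lipschitz curves in $\hat V$. Parametrized by $\tau$, these curves are uniformly
Lipschitz, and uniform limits of causal curves are causal. So $\cJ$ is closed.
Also $\tau$ is bounded below on $\cJ$, and $\Sigma+bT\subset\cJ$ for $b\ge0$.

By an \emph{orbit} we mean either a $T$-orbit in the interior of $\hat V$ or a
$K$-orbit in the horizon $\R\times\Gamma$. Every orbit meets $\cJ$. In case (S0)
this holds because every smooth path in $W$ lifts to a causal curve. In the other
cases, every point with $v\ge\max_\Sigma v$ lies in $\cJ$: follow the past null
field $\pl_r$ from that point until it reaches $\R\times\Sigma$. Thus every orbit
has an \emph{earliest point} in $\cJ$.

\begin{lemma}\label{l:early}
The earliest point $p$ of an orbit equals $\gamma_x(s)$ for some $x\in\Sigma$ and
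$0<s\le c(x)$.
\end{lemma}

\begin{proof}
Take a future causal curve in $\hat V$ from $\Sigma$ to $p$. Let $y$ be its last
point on $\R\times\Sigma$, and let $\beta$ be the part strictly between $y$ and
$p$. If $\beta$ met the horizon, it would run along a generator to $p$, and $p$
would not be earliest. So $\beta$ lies in the interior of $\hat V$.

No point $p'$ of $\beta$ is an interior point of $\cJ$. Otherwise, move the segment
from $p'$ to $p$ slightly backwards by the flow of the Killing field ($T$ or $K$)
that defines the orbit. The segment is disjoint from $\R\times\Sigma$ and the flow
preserves the horizon, so the moved segment lies in $\hat V$. It starts in $\cJ$
and ends at an earlier point of the orbit, a contradiction. Consequently:
\begin{itemize}
\item[$(*)$] no nonconstant future timelike curve in $\hat V$ starts in $\cJ$ and
ends on $\beta$.
\end{itemize}
In particular $\beta$ is achronal in the interior of $\hat V$. So it is an unbroken
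null geodesic, which extends to $y$ and $p$.

By \eqref{e:C}, $y=x+bT$ with $x\in\Sigma$ and $b\ge0$. Translating $\beta$ by
$-bT$ shows that $p'-bT\in\cJ$ for all $p'\in\beta$. For $p'$ near $y$, the
$T$-orbit of $p'$ is timelike. So $(*)$ forces $b=0$, that is, $y=x$.

Fix $p'\in\beta$. Suppose that the segment from $x$ to $p'$ is not normal to
$\Sigma$, or that it has a focal point before $p'$. By \cite[Theorem 10.51]{O},
there are then timelike curves from $\Sigma$ to $p'$, in the extension of $\hat V$,
arbitrarily close to this segment. Near $x$, the submanifold $\Sigma$ lies in a
spacelike hypersurface. Its $T$-translates are the level sets of a time function
$\tau'$ on a neighborhood $U$ of $x$, with $\tau'=b'$ on $\Sigma+b'T$. A timelike
curve close enough to the segment reaches its last point $y'$ on $\R\times\Sigma$
before leaving $U$. Then $\tau'(y')\ge0$, so $y'\in\cJ$. The rest of the curve lies
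in $\hat V$, contradicting $(*)$.

So the geodesic is normal to $\Sigma$ and has no focal point before $p$. It enters
$\hat V$, so it is $\gamma_x$.
\end{proof}

\begin{lemma}\label{l:cover}
$\displaystyle\int_{\mathcal D}EJ\,ds\,d\mu\ge|W|$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:early}, each interior point of $W$ is $\pi\Psi(x,s)$, where either
$(x,s)\in\mathcal D$ or $J(x,s)=0$. By \eqref{e:jac}, points of the second kind are
critical values of $\pi\circ\Psi$. They form a null set by Sard's theorem. Now
apply the area formula and \eqref{e:jac}.
\end{proof}

\section{The horizon term}\label{s:hor}

Assume $\Gamma\neq\emptyset$. Label each horizon generator by the point
$z\in\Gamma$ at which it crosses $v=0$. In case (K), $\Gamma$ is a union of copies
of $S^2$, and $z=(\theta,\varphi)$ with $\varphi=\phi-\Omega v$. In the coordinates
$(v,z)$ we have $K=\pl_v$. Every section $v=h(z)$ has the same induced metric
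$g_\Gamma$, namely
\[
r_0^2g_N\ \text{ in (S1)},\qquad
\rho^2d\theta^2+\rho^{-2}R^4\sin^2\theta\,d\varphi^2\ \text{ in (K)}.
\]
In this section $\nabla$, $\Div$ and $dA$ refer to $g_\Gamma$.

\begin{lemma}\label{l:formula}
Consider a smooth local section $v=h(z)$ of the horizon, with the null normal $k$
for which $\la k,K\ra=-1$. Denote its values of $E$ and $H$ by $E[h]$ and $H[h]$.
In case \textup{(S1)},
\[
E[h]=1,\qquad (n-1)H[h]=\frac{n-1}{r_0}-\Div\nabla h-\kappa|\nabla h|^2 .
\]
In case \textup{(K)}, $E[h]=1+\Omega h_\varphi$ and
\[
2\rho^2H[h]=2r_0E[h]-\Div(\rho^2\nabla h)-\kappa h_\theta^2
-\kappa\Bigl(a\sin\theta-\frac{\rho^2h_\varphi}{R^2\sin\theta}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
The local null hypersurface generated by $k$ is transverse to $K$. Let $U$ be the
function that vanishes on it and satisfies $KU=1$. Since $K$ is Killing, all level
sets of $U$ are null, so $|dU|^2=0$. Hence $k=-DU$, $E=TU$ and $(n-1)H=\Box U$. On
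the horizon, $U=v-h$.

In case (S1), $g^{-1}=F\pl_r^2+2\pl_r\pl_v+r^{-2}g_N^{-1}$ and $U_v=1$. At $r=r_0$
we get
\[
2U_r+|\nabla h|^2=0,\qquad \Box U=F'(r_0)U_r+\frac{n-1}{r_0}-\Div\nabla h .
\]
This proves the first formula.

In case (K), the volume density is $\rho^2\sin\theta$, and
\[
\rho^2g^{-1}=\Delta\,\pl_r^2+2\,\pl_rZ_1+\pl_\theta^2+Z_2^2,
\]
where
\[
Z_1=(r^2+a^2)T+a\pl_\phi=R^2K+(r^2-r_0^2)T,\qquad
Z_2=\frac{\pl_\phi}{\sin\theta}+a\sin\theta\,T .
\]
Therefore
\[
\rho^2\Box U=\pl_r(\Delta U_r+Z_1U)+Z_1(U_r)
+\frac{(\sin\theta\,U_\theta)_\theta}{\sin\theta}+Z_2(Z_2U).
\]
Since $KU\equiv1$, at $r=r_0$ we have $Z_1U=R^2$, $\pl_r(Z_1U)=2r_0TU$ and
$Z_1(U_r)=0$. There we also have $T=K-\Omega\pl_\varphi$ and
$Z_2=a\sin\theta\,K+\frac{\rho^2}{R^2\sin\theta}\pl_\varphi$. Thus
$E=1+\Omega h_\varphi$ and
\[
\rho^2\Box U=2\kappa R^2U_r+2r_0E-\Div(\rho^2\nabla h).
\]
Finally, $|dU|^2=0$ gives $2R^2U_r=-h_\theta^2-(Z_2U)^2$.
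\end{proof}

From now on, $h(z)$ is the $v$-coordinate of the earliest point $p_z$ on the
generator $z$. This function is bounded. It need not be differentiable.

\begin{lemma}\label{l:semi}
The function $h$ is semiconcave on $\Gamma$.
\end{lemma}

\begin{proof}
For each $z$ choose a ray to $p_z$ as in Lemma \ref{l:early}. Let $w_z$ be its
velocity at $p_z$, rescaled so that $d\tau(w_z)=1$. The closure $\mathcal C$ of the
set of all $w_z$ is compact. No $w\in\mathcal C$ is tangent to the horizon. Indeed,
the geodesic of such a $w$ is a generator and stays in the horizon for all values
of $\tau$. By continuous dependence, nearby geodesics could not have left $\Sigma$
a bounded $\tau$-time earlier, as the rays did. So $dr(w)$ and $\la w,K\ra$ are
negative and bounded away from zero on $\mathcal C$.

Fix a small $\delta>0$ and put $p_z'=\exp(-\delta w_z)$. This point lies on the
ray, so it is in $\cJ$. Near $p_z$, the future light cone of $p'_z$ is a smooth
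hypersurface transverse to $K$. It cuts the horizon in a smooth graph $v=h_z$ over
a ball about $z$. By compactness of $\mathcal C$, the radius of this ball and a
bound for $\|h_z\|_{C^2}$ can be chosen independently of $z$. The function $r$
decreases along the null segments from $p_z'$ to the graph, so these segments lie
in $\hat V$ and the graph lies in $\cJ$. Hence $h\le h_z$, with equality at $z$.
Locally, $h$ is therefore the minimum of a family of functions bounded in $C^2$.
\end{proof}

We recall the standard consequences \cite[Sections 6.3--6.4]{EG}. The function $h$
is Lipschitz and has a second-order expansion almost everywhere. The resulting
pointwise Hessian is the absolutely continuous part of the distributional Hessian,
whose singular part is nonpositive. So $E[h]$ and $H[h]$ are defined almost
everywhere by the formulas of Lemma \ref{l:formula}. Moreover, for every smooth
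$\lambda>0$, with pointwise derivatives,
\begin{equation}\label{e:div}
\int_\Gamma\Div(\lambda\nabla h)\,dA\ge0 .
\end{equation}

Let $G$ be the set of $x\in\Sigma$ such that $\gamma_x$ reaches the horizon at
$s=c(x)$ with $J(x,c(x))>0$.

\begin{lemma}\label{l:hor}
In case \textup{(S1)}, and in case \textup{(K)} under \eqref{e:spin},
\[
\int_G\frac{EJ}{H}(x,c(x))\,d\mu\ \ge\ r_0|\Gamma| .
\]
\end{lemma}

\begin{proof}
Let $O\supset G$ be the set of $x$ whose ray stays in the interior of $\hat V$
until it meets the horizon. Such a ray is not a generator, so it meets the horizon
transversally. Hence $O$ and $G$ are open, and the map $\Lambda:O\to\Gamma$ that
records the generator met is smooth. Its Jacobian is the value of $|J|$ on arrival.

By Lemma \ref{l:early} and Sard's theorem, for almost every $z$ we have
$p_z=\gamma_x(c(x))$ with $x\in G$. Take such a $z$ at which $h$ also has a
second-order expansion. The rays near $\gamma_x$ cut the horizon in a smooth graph
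$\tilde h$, with $\tilde h\ge h$ and $\tilde h(z)=h(z)$. So $d\tilde h=dh$ and
$\nabla^2\tilde h\ge\nabla^2h$ at $z$. Since $E$ and $H$ are positive along the
ray, Lemma \ref{l:formula} gives
\[
0<E[\tilde h]=E[h],\qquad 0<H[\tilde h]\le H[h]\qquad\text{at }z.
\]
The ratio $E/H$ does not depend on the scaling of $k$. So the area formula for
$\Lambda|_G$ yields
\[
\int_G\frac{EJ}{H}(x,c(x))\,d\mu\ge\int_\Gamma\frac{E[h]}{H[h]}\,dA .
\]
It remains to bound the right side.

In case (S1),
\[
\frac1{H[h]}\ge2r_0-r_0^2H[h]\ge r_0+\frac{r_0^2}{n-1}\Div\nabla h ,
\]
and \eqref{e:div} finishes the proof.

In case (K), put $y=\Omega h_\varphi=E[h]-1$. We have $2\sqrt{1+y}\ge2+y-y^2$,
because with $b=\sqrt{1+y}$ the difference equals $b(b-1)^2(b+2)$. By the
arithmetic-geometric mean inequality and Lemma \ref{l:formula},
\begin{align*}
\frac{E[h]}{H[h]}&\ge2\rho\sqrt{E[h]}-\rho^2H[h]\\
&\ge\rho(2+y-y^2)-r_0(1+y)+\frac12\Div(\rho^2\nabla h)
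+\frac\kappa2\Bigl(a\sin\theta-\frac{\rho^2y}{a\sin\theta}\Bigr)^2\\
&\ge(2\rho-r_0)+(\rho-r_0-\kappa\rho^2)\,y+\frac12\Div(\rho^2\nabla h)
+\Bigl(\frac{\kappa\rho^3}{2a^2}-1\Bigr)\rho\,y^2 .
\end{align*}
The first term is at least $r_0$, since $\rho\geq r_0$. The second integrates to
zero, because $y=\Omega h_\varphi$ and both its coefficient and $dA$ are
independent of $\varphi$. The third has nonnegative integral by \eqref{e:div}. The
fourth is nonnegative by \eqref{e:spin}.
\end{proof}

\section{Proofs of the inequality and the rigidity theorems}

\begin{proof}[Proof of Theorem \ref{t:HK}]
First let $s_0=0$. Multiply \eqref{e:JH} by $E$ and integrate over $\mathcal D$.
For $x\notin G$, discard the nonnegative term at $s=c(x)$. Lemmas \ref{l:cover},
\ref{l:hor} and \ref{l:vol} give
\begin{align*}
\int_\Sigma\frac EH\,d\mu
&\ge\int_{\mathcal D}(n+\Theta)EJ\,ds\,d\mu+\int_G\frac{EJ}H(x,c(x))\,d\mu\\
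&\ge n|W|+r_0|\Gamma|+\int_{\mathcal D}\Theta EJ\,ds\,d\mu
=\int_\Sigma u\,d\mu+\int_{\mathcal D}\Theta EJ\,ds\,d\mu .
\end{align*}
For general $s_0$, apply this to $\Sigma'$ and use the identity
\[
\int_\Sigma\Bigl(\frac EH-u\Bigr)d\mu=\int_{\Sigma'}\Bigl(\frac EH-u\Bigr)d\mu
+\int_\Sigma\int_0^{s_0}\Theta EJ\,ds\,d\mu ,
\]
which follows from \eqref{e:JH} and Lemma \ref{l:vol}. This proves \eqref{e:HK}.

Suppose that equality holds. Then $\Theta=0$ on $\Sigma\times[0,\epsilon)$ for some
$\epsilon>0$. So $\mathring B=0$ and $\Ric(k,k)=0$ there, which proves (i). By
\eqref{e:Ric}, $\mathcal R$ is a multiple of the identity. Its trace vanishes, so
\[
\mathcal R=0\quad\text{on }\Sigma\times[0,\epsilon).
\]

\emph{Case} (S). Where $r>0$, let $k_N$ be the component of $k$ tangent to $N$.
Suppose $k_N\ne0$ at some point. The product of the $(t,r)$-plane with a geodesic
segment of $N$ tangent to $k_N$ is totally geodesic. Its metric is
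$-F\,dt^2+F^{-1}dr^2+r^2d\vartheta^2$. Its Ricci tensor $\Ric_3$ has eigenvalue
$-\frac12(F''+F'/r)$ on the $(t,r)$-plane and eigenvalue $-F'/r$ on
$\pl_\vartheta$. For a unit vector $e\perp k$ tangent to this $3$-manifold,
\[
\la\mathcal Re,e\ra=\Ric_3(k,k)=\tfrac12|k_N|^2\,(F''-F'/r).
\]
By \eqref{e:jac}, $\pi\circ\Psi$ is an open map on $\Sigma\times(0,\epsilon)$. So
if $k_N\neq0$ somewhere on $\Sigma$, then $F''=F'/r$ on an interval, and
$F=c_0+c_1r^2$ there. If $F$ is nowhere quadratic, we conclude that $k_N=0$ on
$\Sigma\cap\{r>0\}$. This set is connected and omits at most finitely many points
of $\Sigma$. On it, $k$ is proportional to the gradient of one of the functions
$t\pm r_*$. That function is then constant on $\Sigma$, which proves (ii).

\emph{Case} (K). The vanishing of the trace-free part of $\mathcal R$ says that $k$
is a principal null direction of the Weyl tensor. The Kerr--Newman exterior has
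Petrov type D at every point \cite[Chapter 11]{GP}; its Weyl scalar is a nonzero
multiple of $m(r+ia\cos\theta)-q^2$, which does not vanish for $r>m$. The two
principal null directions are $\pl_r$ and its image under the Boyer--Lindquist
isometry $(t,\phi)\mapsto(-t,-\phi)$. So we may assume that $\pl_r$ is normal to
$\Sigma$, that is, $\varpi|_\Sigma=0$. The induced metric is then
$\rho^2(d\theta^2+\sin^2\theta\,d\phi^2)$, so $(\theta,\phi):\Sigma\to S^2$ is a
local diffeomorphism. But $d\varpi=-2a\sin\theta\cos\theta\,d\theta\wedge d\phi$
also vanishes on $\Sigma$. This is impossible for $a\ne0$, so the inequality is
strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:static}]
Suppose that $\Sigma$ has a causal filling. Changing the sign of $k$, we may assume
that $k$ is future directed. If $k$ is outgoing, apply the isometry $t\mapsto-t$ of
the region $F>0$ and change the sign of $k$ again. This produces a future incoming
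normal. It also preserves \eqref{e:C}: a curve violating \eqref{e:C} avoids the
horizon, so it can be reflected, reversed and translated. Thus in all cases we may
assume that $(\Sigma,k)$ is admissible.

As $H$ is constant, \eqref{e:Mink} reads $\int E\,d\mu=H\int u\,d\mu$. Both
integrals are positive by Lemma \ref{l:vol}. So $H>0$, and equality holds in
\eqref{e:HK}. Theorem \ref{t:HK} gives the conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schw}]
One direction is Theorem \ref{t:static} together with Example \ref{ex}(a). For the
other, note that in case (S)
\begin{equation}\label{e:cone}
D_X(r\pl_r)=X\qquad\text{whenever }dv(X)=0 .
\end{equation}
So every spacelike section of a level set of $v$ has CNNC with respect to
$k=-r\pl_r$. The level sets of $t-r_*$ follow by time reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kerr}]
Suppose that $\Sigma$ has CNNC. The isometry $(t,\phi)\mapsto(-t,-\phi)$ preserves
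the hypotheses, so we may assume that $k$ is future incoming. By Example
\ref{ex}(a), $(\Sigma,k)$ is admissible. As above, \eqref{e:Mink} gives $H>0$ and
equality in \eqref{e:HK}. This contradicts Theorem \ref{t:HK}.

If $q=0$ and $a^2\le m^2/2$, then $R^2=2mr_0$ and $r_0\ge(1+2^{-1/2})m$. Hence
\[
\kappa r_0^3=\frac{(r_0-m)r_0^2}{2m}
\ge\Bigl(\frac12+\frac{3}{4\sqrt2}\Bigr)m^2>m^2\ge2a^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:more}]
We first show that, for the future incoming normal, $B$ is positive definite at
some point. Among the maximum points of $v$ on $\Sigma$, choose $x$ with $r$
largest. Suppose that an outward radial direction at $x$ points into $W$. Follow
it in $W$ until it first returns to $\Sigma$, at a point $y$ with $r(y)>r(x)$. The
reversed path lifts to a future null curve from $y+bT$ to $x$, where
$b=v(x)-v(y)\ge0$. By \eqref{e:C}, $b=0$. This contradicts the choice of $x$.

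It follows that $r(x)>0$, and that the future null normal $k=-Dv=-\pl_r$ at $x$ is
the incoming one. By \eqref{e:cone}, the Hessian of $v|_\Sigma$ at $x$ is
$\sigma/r-B$. It is nonpositive, so $B\ge\sigma/r$ at $x$.

(a) By the above, $\vec H\ne0$. The two null normal line bundles are parallel, so
one null component of $\vec H$ is a nonzero parallel null normal. Its conjugate
null normal is parallel too. So $\Sigma$ has CNNC with respect to both. By Theorem
\ref{t:static}, the normal planes of $\Sigma$ are the $(t,r)$-planes. Hence $t$ and
$r$ are constant.

(b) We may assume that $j\geq 2$ and that $k$ is future incoming. Let $H_i$ be the
normalized elementary symmetric functions of $B$. Since $B>0$ somewhere, we can
scale $k$ so that $H_j=1$. By connectedness, $B$ lies everywhere in the G\aa rding
cone of $H_j$. Maclaurin's inequalities give $H\ge1$ and $H_{j-1}\ge1$.

In constant curvature $B$ is a Codazzi tensor, so its $(j-1)$-st Newton tensor is
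divergence free. This tensor commutes with $B$. Contracting it with \eqref{e:dxi}
and integrating gives $\int EH_{j-1}\,d\mu=\int uH_j\,d\mu$, as in
\cite[Theorem D]{WWZ}. Therefore
\[
\int u\,d\mu=\int EH_{j-1}\,d\mu\ge\int E\,d\mu\ge\int\frac EH\,d\mu .
\]
So equality holds in Theorem \ref{t:HK}.
\end{proof}

\section{An embedded counterexample}

We prove Theorem \ref{t:example}. We use a shooting argument for rotational
hypersurfaces, in the spirit of Hsiang \cite{Hs}, to follow a chain of three nearly
round spheres in a static slice. We then separate the self-intersections in the
time direction.

By scaling, it suffices to treat one small $m>0$. In isotropic coordinates
$x\in\R^n$,
\[
g=-f^2dt^2+e^{2\psi}|dx|^2,\qquad
e^{\psi}=\bigl(1+\tfrac m2|x|^{2-n}\bigr)^{2/(n-2)},\qquad f=\sqrt F .
\]
Modify $\psi$ in $\{|x|<\frac12\}$ so that it is smooth and radial, with
$\|\psi\|_{C^3(\R^n)}=O(m)$. All hypersurfaces below will be seen to lie in
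$\{|x|>\frac12\}$, so the modification is harmless. Put
\[
d=n-2,\qquad z=x_n,\qquad \varrho=|(x_1,\dots,x_{n-1})|,\qquad
\delta=\min\Bigl\{\frac1{100},\frac1{4(d+1)}\Bigr\}.
\]

Consider a rotational hypersurface in a slice $t=\mathrm{const}$, with profile
$(\varrho(s),z(s))$ parametrized by Euclidean arclength. Write its Euclidean unit
normal as $\nu=\sin\alpha\,\pl_\varrho+\cos\alpha\,\pl_z$. It has mean curvature
$d+1$ exactly when
\begin{equation}\label{e:ode}
\varrho'=\cos\alpha,\qquad z'=-\sin\alpha,\qquad
\alpha'+d\,\frac{\sin\alpha}{\varrho}=(d+1)(1+\eta),
\end{equation}
where $\eta=e^\psi-1-\pl_\nu\psi=O(m)$. We assume $|\eta|\le1$. On an arc where
$\varrho'\ne0$, regard $w=\sin\alpha$ as a function of $\varrho$. Then
\begin{equation}\label{e:flux}
(\varrho^dw)_\varrho=(d+1)(1+\eta)\varrho^d\in[0,\,2(d+1)\varrho^d].
\end{equation}

\subsection*{Step 1: the first sphere}
For $z_0\in I=[\frac{11}4,\frac{13}4]$, take the solution that starts on the axis
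at height $z_0$ with $\alpha=0$. Near the axis it is obtained by applying the
contraction principle to the integrated forms of \eqref{e:flux} and
$z_\varrho=-w/\sqrt{1-w^2}$. It depends continuously on $(z_0,m)$. The hypersurface
is a $C^{1,1}$ graph near the axis, so it is smooth by elliptic regularity.

Below, $o(1)$ refers to $m\to0$, uniformly in $z_0$. On compact subintervals of
$[0,\pi)$ the solution is
\[
(\varrho,z,\alpha)=(\sin s,\ z_0-1+\cos s,\ s)+o(1).
\]
So it enters the strip $\{\varrho<\delta\}$ at $s=\pi-\arcsin\delta+o(1)$. At this
moment $w=\delta+o(1)$, and the height is $z_0-1-\sqrt{1-\delta^2}+o(1)$.

\subsection*{Step 2: the neck}
Follow the solution as long as $\varrho'<0$. Let $\varrho_0\ge0$ be the infimum of
$\varrho$ on this arc.

Suppose $\varrho_0=0$. Then $\varrho^dw\to0$, and \eqref{e:flux} shows that
$0\le w\le2\varrho$ and that $w_\varrho$ is bounded. So the hypersurface closes up
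as a $C^{1,1}$ graph, which is again smooth. We obtain a closed embedded
hypersurface of constant mean curvature contained in $\{z>\frac12\}$. This
contradicts Brendle's theorem \cite{B}, or Theorem \ref{t:schw}.

Hence $\varrho_0>0$. By \eqref{e:flux}, $w$ has a limit at $\varrho_0$. This limit
is $\pm1$, because otherwise the arc could be continued. Integrating
\eqref{e:flux} from $\varrho_0$ gives, for $\varrho_0\le\varrho\le\delta$,
\[
|w|\le\frac{\varrho_0}{\varrho}+2(d+1)(\varrho-\varrho_0),
\qquad\text{so}\qquad
(\varrho')^2\ge1-|w|\ge\frac{\varrho-\varrho_0}{2\delta}.
\]
The arc therefore has length at most $3\delta$. At its end,
$\varrho''\ge d/\varrho_0-2(d+1)>0$, so the curve turns away from the axis. The
same estimate holds on the outgoing arc. It shows that $\varrho$ increases to
$\delta$ within length $3\delta$. Comparing the integrals of \eqref{e:flux} over
the two arcs, we find that $w=\delta+o(1)$ at the exit from the strip.

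\subsection*{Step 3: the middle sphere}
At the exit we have $s\le\pi+6\delta$, $\varrho=\delta$,
$\sin\alpha=\delta+o(1)$ and $\cos\alpha>0$. By continuous dependence, the solution
next follows, up to $o(1)$ in $C^1$, a unit circle centered on the axis. The height
$z_1$ of the center satisfies
\[
|z_1-(z_0-3)|\le7\delta .
\]
In particular $|z_1|\le0.32$. Also $z_1\le-0.18$ at the left endpoint of $I$, and
$z_1\ge0.18$ at the right endpoint. This circle meets $\{z=0\}$ where
$\cos\alpha=-z_1$.

Now fix $m$ small. For every $z_0\in I$ the solution has the following properties.
\begin{enumerate}
\item It first meets $\{z=0\}$ at some $s_1>\pi+1$, and does so transversally. On
$(0,s_1]$ we have $\varrho>0$ and $|x|>\frac12$.
\item We have $\varrho'>0$ on $[0,1]$ and $z'<0$ on $[\pi+\frac12,s_1]$.
\item The number $\cos\alpha(s_1)$ depends continuously on $z_0$ and has opposite
signs at the two endpoints of $I$.
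\item At some point, neither null second fundamental form is a multiple of the
metric.
\end{enumerate}
Property (4) holds at the turning point of Step 2. There
$|\sin\alpha|/\varrho\ge100$, so the hypersurface is not umbilic, by \eqref{e:ode}.

\subsection*{Step 4: moving in time}
Let $P$ be the totally geodesic $3$-manifold $\{x_2=\dots=x_{n-1}=0,\ x_1>0\}$,
with coordinates $(t,\varrho,z)$. Each future null vector tangent to $P$ has the
form $k=\lambda(T/f-e^{-\psi}\nu)$, for a unique $\lambda>0$ and a unique angle
$\alpha$ modulo $2\pi$. Put
$\mathbf e(k)=\cos\alpha\,\pl_\varrho-\sin\alpha\,\pl_z$. This vector is orthogonal
to $k$.

Choose a smooth function $\chi$ that vanishes on $[0,1]$, has $\chi'>0$ on
$(1,\pi+\frac12)$, and is constant afterwards. Consider the following system for a
curve $\mathbf c$ in $P$ and a future null field $k$ along it:
\begin{equation}\label{e:sys}
\mathbf c'=\mathbf e(k)+\epsilon\chi'(s)\frac{k}{dt(k)},\qquad
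D_{\mathbf c'}k=-\bigl(d+1+d\cdot k(\log(e^\psi\varrho))\bigr)\,\mathbf c' .
\end{equation}
Since $\la k,\mathbf c'\ra=0$, the second equation preserves $\la k,k\ra=0$. So
\eqref{e:sys} is a smooth ordinary differential equation on the bundle of future
null vectors of $P$. The vector $\mathbf c'$ is spacelike, and $t'=\epsilon\chi'$.

Rotating a solution by $O(n-1)$ gives a spacelike immersion with null normal $k$.
For $Y$ tangent to the rotation orbits, $D_Yk=k(\log(e^\psi\varrho))\,Y$. Together
with \eqref{e:sys}, this gives
\[
(Dk)^\perp=0,\qquad \tr B=d+1 .
\]
So the immersion has CNNC. On an interval where $\epsilon\chi'=0$ it lies in a
static slice. There \eqref{e:sys} says that $\lambda$ is constant and that the mean
curvature is $(d+1)/\lambda$. In particular, the solutions of Steps 1--3, with
$t=0$ and $\lambda=1$, solve \eqref{e:sys} for $\epsilon=0$.

Keep these solutions on $[0,1]$, and continue them by \eqref{e:sys} with
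$\epsilon>0$. The interval $I$ is compact, and the unperturbed solutions avoid the
axis on $[1,s_1]$. So properties (1)--(4) persist for all $z_0\in I$ when
$\epsilon$ is small. By (3), some $z_0$ has $\cos\alpha(s_1)=0$.

For this $z_0$, the part near $s_1$ has constant mean curvature in a static slice,
and its profile meets $\{z=0\}$ orthogonally. By uniqueness for the profile
equation, it continues as its own mirror image under $z\mapsto-z$. The union of the
part $0\le s\le s_1$ with its mirror image is therefore a smooth immersed spacelike
sphere $\Sigma$ with CNNC.

It remains to check that $\Sigma$ is embedded. By (1), the two halves meet only
along their common boundary. Suppose $\mathbf c(s)=\mathbf c(\tilde s)$ with
$s<\tilde s$ in $[0,s_1]$. Since $t=\epsilon\chi$, we have
$\chi(s)=\chi(\tilde s)$. So both parameters lie in $[0,1]$, or both lie in
$[\pi+\frac12,s_1]$. Either case contradicts (2). Thus $\Sigma$ is embedded. By
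(4), it lies in no shear-free null hypersurface. This proves Theorem
\ref{t:example}.\qed

\end{document}
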